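# A short proof that the evolution map of a $C^k$-regular Lie group is a diffeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that for a $C^k$-regular Lie group $G$, modelled on any locally convex space, the map $\operatorname{Evol}\colon C^k([0,1],\mathfrak g)\to C^{k+1}_*([0,1],G)$ is a diffeomorphism. We prove this in about a page by differentiating $\operatorname{Evol}$ once, at the origin, directly in the $C^{k+1}$-topology. The same argument gives the automatic smoothness theorems of Glöckner and Hanusch, which were previously built on top of the original proof. A short supplement weakens the completeness hypothesis in those theorems for $k=0$.

## 1. Introduction

Let $G$ be a Lie group modelled on a Hausdorff locally convex space, with identity $e$ and Lie algebra $\mathfrak g$. No completeness is assumed. Differentiability is meant in the sense of Bastiani (Keller's $C^r_c$-theory). Put $I=[0,1]$, fix $k\in\mathbb N_0\cup\{\infty\}$, and write
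$$G_j=C^j(I,G),\qquad \mathfrak g_j=C^j(I,\mathfrak g),\qquad P=\{a\in G_{k+1}:a(0)=e\}.$$

The left logarithmic derivative $\delta\colon P\to\mathfrak g_k$, $\delta a=a^{-1}.a'$, is injective. The group $G$ is *$C^k$-semiregular* if $\delta$ is bijective. In that case put
$$\operatorname{Evol}=\delta^{-1}\colon\mathfrak g_k\to P,\qquad \operatorname{evol}(\gamma)=\operatorname{Evol}(\gamma)(1).$$
The group is *$C^k$-regular* if, in addition, $\operatorname{evol}\colon\mathfrak g_k\to G$ is smooth.

### Known results

The main theorem of [G] is its Theorem A, together with the refinement stated in its abstract.

> **Theorem A (Glöckner).** If $G$ is $C^k$-regular, then $\operatorname{Evol}\colon\mathfrak g_k\to P$ is a $C^\infty$-diffeomorphism. If $G$ is $C^k$-semiregular and $m\in\mathbb N_0\cup\{\infty\}$, then $\operatorname{evol}$ is $C^m$ if and only if $\operatorname{Evol}\colon\mathfrak g_k\to G_{k+1}$ is $C^m$.

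For $k=\infty$ the first assertion appears earlier in Neeb–Wagemann [NW, Lemma A.5]. The case $m=\infty$ of the second is Proposition 6.4.3 of the 2026 monograph [GN].

Glöckner also proved the following for semiregular groups.

- Continuity of $\operatorname{evol}$ at one point implies continuity everywhere [G, Theorem D].
- If $\operatorname{evol}$ is $C^1$, it is smooth [G, Theorem E].
- For $k=0$, continuity implies smoothness if $\mathfrak g$ is integral complete and smooth homomorphisms to $C^0$-regular groups separate the points of $G$ [G, Theorem F].

Here *integral complete* means that every continuous curve $I\to\mathfrak g$ has an integral in $\mathfrak g$.

Hanusch [H1, Theorem 4] removed the separation hypothesis. He showed that a continuous $\operatorname{evol}$ is smooth exactly when $\mathfrak g$ is integral complete (for $k=0$) or Mackey complete (for $k\ge1$). His proof of smoothness uses Theorem E, and the proof of Theorem E uses the $C^m$-equivalence in Theorem A.

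### Results of this paper

We prove all these statements with one argument.

**Theorem 1.** *Let $G$ be $C^k$-semiregular, and let $\operatorname{evol}$ be continuous at some point. Then $\operatorname{Evol}\colon\mathfrak g_k\to P$ is a homeomorphism with smooth inverse, and the following are equivalent.*

- (i) *For every $\gamma\in\mathfrak g_k$, the curve $h\mapsto\operatorname{evol}(h\gamma)$ is differentiable at $h=0$.*
- (ii) *Every $\gamma\in\mathfrak g_k$ has a primitive with values in $\mathfrak g$.*
- (iii) *$\operatorname{Evol}\colon\mathfrak g_k\to P$ is a $C^\infty$-diffeomorphism.*

Theorem A follows at full strength. If $\operatorname{evol}$ is continuous, so is $\operatorname{Evol}$. If $\operatorname{evol}$ is $C^m$ with $m\ge1$, then (i) holds, so $\operatorname{Evol}$ is a $C^\infty$-diffeomorphism. Conversely, $\operatorname{evol}$ is $\operatorname{Evol}$ followed by the smooth evaluation at $1$. This also proves Theorems D and E. The implication (ii)⇒(iii) contains Theorem F, without its separation hypothesis.

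**Theorem 2.** *Under the hypotheses of Theorem 1, and for every $k$, conditions (i)–(iii) hold if and only if $\mathfrak g$ is Mackey complete.*

The main contribution is the proof of Theorem 1; its statement combines the known results above. Theorem 2 is not needed for Theorem A. It is Hanusch's theorem when $k\ge1$. For $k=0$ the sufficiency of Mackey completeness appears to be new. As a condition on a locally convex space, it is strictly weaker than integral completeness [G, Theorem C].

### The simplification

The proof in [G] transfers derivatives of every order from $\operatorname{evol}$ to $\operatorname{Evol}$, first with target $G_0$ and then through $G_1,G_2,\dots$. It takes six lemmas (2.1–2.3, 2.5, 2.6 and 3.1). These rely on:

- the calculus of $C^{r,s}$-maps and its exponential law [AS];
- path groups of the tangent group $TG$;
- criteria for differentiability of maps into closed subspaces.

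We use none of these. We transfer only *continuity at $0$*. After that, the differential equation, read in the $C^k$-topology, gives the derivative of $\operatorname{Evol}$ at $0$ directly in $P$. Translation then expresses $T\operatorname{Evol}$ as a smooth function of $\operatorname{Evol}$ itself, which forces smoothness.

Several ingredients have precedents. Identities (2)–(4) below are classical (see [KM, §38] and [G]). Differentiating at $0$ by means of the differential equation is Hanusch's idea, with convergence in the uniform topology ([H1] and [H2, Proposition B]). Glöckner adapted it to $L^p$-curves, with target $C(I,G)$ [G20, Theorem E]. The final induction is the familiar proof that $C^1$ homomorphisms are smooth, also used in [G, Theorem E]. What we add is that these steps can be carried out in $P$ itself. There they prove Theorem A, and no separate transfer of differentiability is needed.

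## 2. Conventions

**Calculus.** The topology of $\mathfrak g_j$ is defined by the seminorms
$$\|\gamma\|_{q,n}=\max_{0\le i\le n}\ \sup_{t\in I}q(\gamma^{(i)}(t)),$$
where $q$ is a continuous seminorm on $\mathfrak g$ and $n\le j$ is finite. For continuous $\gamma$ we write $J\gamma(s)=\int_0^s\gamma(t)\,dt$. This is a Riemann integral in the completion $\overline{\mathfrak g}$.

We use the chain rule, the fundamental theorem of calculus, and the recursive description of $C^r$-maps. The last says that a continuous map $f$ from a locally convex space to a manifold is $C^{r+1}$ if its directional derivatives exist and the resulting map $Tf$ is $C^r$.

**Path groups.** Choose a chart of $G$ with values in $\mathfrak g$ that sends $e$ to $0$ and has differential $\mathrm{id}_{\mathfrak g}$ at $e$. Use it to identify its domain $U$ with an open $0$-neighbourhood in $\mathfrak g$. Then $T_xG=\mathfrak g$ for $x\in U$.

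The manifold structure in Theorem A is the standard one ([G02], [GN]). Each $G_j$ is a Lie group under pointwise operations, and the open subset $U_j=C^j(I,U)$ of $\mathfrak g_j$ is a chart around its identity. The subgroup $P\subseteq G_{k+1}$ is a Lie group with chart $U_{k+1}\cap\mathfrak p$, where
$$\mathfrak p=\{w\in\mathfrak g_{k+1}:w(0)=0\}.$$
This holds for every Lie group $G$, semiregular or not, and is needed to state Theorem A. It is the only fact about mapping spaces that we quote.

**Pointwise operations.** For $x\in U$ and $v\in\mathfrak g$, let $X(x,v)=x.v\in T_xG=\mathfrak g$ be the left translate of $v$. Let $\kappa(x,\cdot)=X(x,\cdot)^{-1}$ be the Maurer–Cartan form. Both maps are linear in the second variable, and $X(0,v)=v$. Applied pointwise, they and the adjoint action give smooth maps
$$X,\kappa\colon U_j\times\mathfrak g_j\to\mathfrak g_j,\qquad \operatorname{Ad}\colon P\times\mathfrak g_k\to\mathfrak g_k. \tag{1}$$

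Indeed, the evaluations $G_j\to G$ and the inclusion $P\to G_k$ are homomorphisms that are continuous linear in the charts, so they are smooth. Smooth homomorphisms intertwine translations, Maurer–Cartan forms and adjoint actions. Thus the maps in (1) are just these operations for the Lie groups $G_j$ and $G_k$, and they are smooth in every Lie group.

**Identities.** The product rule gives
$$\delta(ab)=\operatorname{Ad}_b^{-1}\delta a+\delta b\qquad(a,b\in P). \tag{2}$$
In particular, $\delta a=\delta b$ implies $\delta(ab^{-1})=0$, and hence $a=b$.

Now let $G$ be $C^k$-semiregular. By (2),
$$\operatorname{Evol}(\gamma+\eta)=\operatorname{Evol}(\operatorname{Ad}_b\eta)\,b,\qquad\text{where } b=\operatorname{Evol}(\gamma). \tag{3}$$
For $s\in I$, the curve $t\mapsto\operatorname{Evol}(\gamma)(st)$ has logarithmic derivative $\gamma_s(t):=s\gamma(st)$. Therefore
$$\operatorname{Evol}(\gamma)(s)=\operatorname{evol}(\gamma_s). \tag{4}$$
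Finally, if $u=\operatorname{Evol}(\gamma)$ takes its values in $U$, then the equation $\delta u=\gamma$ reads
$$u'=X(u,\gamma). \tag{5}$$

## 3. Proof of Theorem 1

### Step 1. Evol is a homeomorphism with smooth inverse

On $U_{k+1}\cap\mathfrak p$ we have $\delta u=\kappa(u,u')$. This is smooth by (1), since $u\mapsto(u,u')$ is a continuous linear map $\mathfrak p\to\mathfrak g_k\times\mathfrak g_k$. By (2), $\delta$ is then smooth near every $b\in P$.

Suppose $\operatorname{evol}$ is continuous at $\delta b$. By (3),
$$\operatorname{evol}(\eta)=\operatorname{evol}(\delta b+\operatorname{Ad}_b^{-1}\eta)\,b(1)^{-1},$$
so $\operatorname{evol}$ is continuous at $0$.

Given a $0$-neighbourhood $W\subseteq U$, choose a ball $B=\{\gamma\in\mathfrak g_k:\|\gamma\|_{q,n}<1\}$ with $\operatorname{evol}(B)\subseteq W$. Since $\gamma_s^{(i)}(t)=s^{i+1}\gamma^{(i)}(st)$, the ball is stable under $\gamma\mapsto\gamma_s$ for every $s\in I$. By (4), $\operatorname{Evol}(\gamma)(I)\subseteq W$ for all $\gamma\in B$. Hence, as $\gamma\to0$ in $\mathfrak g_k$, the curve $u=\operatorname{Evol}(\gamma)$ eventually takes its values in $U$ and tends to $0$ in $\mathfrak g_0$.

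Suppose $u\to0$ in $\mathfrak g_j$ for some finite $j\le k$. Then (5) and (1) give $u'=X(u,\gamma)\to0$ in $\mathfrak g_j$, so $u\to0$ in $\mathfrak g_{j+1}$. By induction, $u\to0$ in $\mathfrak g_{k+1}$. This includes $k=\infty$, since each seminorm involves only finitely many derivatives.

Thus $\operatorname{Evol}$ is continuous at $0$. By (3), it is continuous everywhere.

### Step 2. The derivative at 0

Fix $\gamma\in\mathfrak g_k$. For small real $h\ne0$, put
$$u_h=\operatorname{Evol}(h\gamma)\in U_{k+1},\qquad w_h=u_h/h\in\mathfrak p.$$
By Step 1, $u_h\to0$ in $\mathfrak p$ as $h\to0$. Dividing (5) by $h$ and using (1), we get
$$w_h'=X(u_h,\gamma)\longrightarrow X(0,\gamma)=\gamma\quad\text{in }\mathfrak g_k. \tag{6}$$
Since $w_h=J(w_h')$, it follows that $w_h\to J\gamma$ uniformly, as curves in $\overline{\mathfrak g}$.

If (i) holds, then $w_h(s)=\operatorname{evol}(h\gamma_s)/h$ has a limit in $\mathfrak g$ for every $s\in I$. So $J\gamma$ takes its values in $\mathfrak g$. This proves (i)⇒(ii).

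If (ii) holds, then $J$ is a linear map $\mathfrak g_k\to\mathfrak p$. It is continuous because $\|J\gamma\|_{q,n+1}\le\|\gamma\|_{q,n}$. Applying $J$ to (6) gives $w_h\to J\gamma$ in $\mathfrak p$. That is,
$$\frac{d}{dh}\Big|_{h=0}\operatorname{Evol}(h\gamma)=J\gamma\quad\text{in the manifold }P. \tag{7}$$

### Step 3. Smoothness

Assume (ii). Using right translation in the Lie group $P$, define
$$\Phi\colon P\times\mathfrak g_k\to TP,\qquad \Phi(b,\eta)=(J\operatorname{Ad}_b\eta).b.$$
This map is smooth by (1). By (3) and (7), all directional derivatives of $\operatorname{Evol}$ exist, and
$$T\operatorname{Evol}(\gamma,\eta)=\frac{d}{dh}\Big|_{h=0}\operatorname{Evol}(\gamma+h\eta)=\Phi(\operatorname{Evol}(\gamma),\eta).$$

So if $\operatorname{Evol}$ is $C^r$, then $T\operatorname{Evol}$ is $C^r$, and $\operatorname{Evol}$ is $C^{r+1}$. Step 1 gives the case $r=0$. Hence $\operatorname{Evol}$ is smooth. Its inverse is smooth by Step 1, which proves (ii)⇒(iii).

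Finally, (iii)⇒(i) follows by evaluating at $1$. ∎

## 4. Proof of Theorem 2

A sequence $(x_n)$ is *Mackey–Cauchy* if $x_n-x_m\in\varepsilon_{n,m}D$ for some bounded set $D$ and numbers $\varepsilon_{n,m}$ that tend to $0$ as $n,m\to\infty$. A locally convex space is *Mackey complete* if every such sequence converges.

**Necessity.** We use the standard fact that a locally convex space $E$ is Mackey complete if and only if every smooth curve $\mathbb R\to E$ has a primitive in $E$ [KM, Theorem 2.14]. If (ii) holds and $c\colon\mathbb R\to\mathfrak g$ is smooth, then
$$\int_0^s c(t)\,dt=\int_0^1 s\,c(st)\,dt\in\mathfrak g\qquad\text{for all }s\in\mathbb R.$$
So $\mathfrak g$ is Mackey complete.

**Sufficiency.** Let $\mathfrak g$ be Mackey complete. Fix $\gamma\in\mathfrak g_k$, and take $u_h,w_h$ as in Step 2. The uniform convergence $w_h\to J\gamma$ was proved there without using (i) or (ii). We show that it has rate $O(h)$.

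Let $q$ be a continuous seminorm on $\mathfrak g$; we extend such seminorms to $\overline{\mathfrak g}$. The map $f\colon U_0\to\mathfrak g_0$, $f(u)=X(u,\gamma)$, is smooth by (1). Its differential $df$ is continuous at $(0,0)$ and linear in the second variable. Hence there is a continuous seminorm $p$, with closed unit ball contained in $U$, such that
$$\|df(u,v)\|_{q,0}\le\|v\|_{p,0}\qquad\text{whenever }\|u\|_{p,0}\le1.$$
Integrating along the segment from $0$ to $u$ gives $\|X(u,\gamma)-\gamma\|_{q,0}\le\|u\|_{p,0}$ for these $u$. Since $u_h\to0$, for small $h$ we obtain
$$\|w_h-J\gamma\|_{q,0}\le\|w_h'-\gamma\|_{q,0}\le\|u_h\|_{p,0}=|h|\,\|w_h\|_{p,0}.$$
The right-hand side is $O(|h|)$, because $\|w_h\|_{p,0}\to\|J\gamma\|_{p,0}$.

Fix $s\in I$. Put $x=J\gamma(s)\in\overline{\mathfrak g}$ and, for large $n$, $x_n=w_{1/n}(s)\in\mathfrak g$. Since $q$ was arbitrary, the sequence $n(x_n-x)$ is bounded in $\overline{\mathfrak g}$. Its absolutely convex hull $D$ is therefore bounded, and
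$$x_n-x_m\in\Big(\frac1n+\frac1m\Big)(D\cap\mathfrak g).$$
Thus $(x_n)$ is Mackey–Cauchy in $\mathfrak g$, so its limit $x$ lies in $\mathfrak g$. This proves (ii). ∎
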